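# The Knotting Probability of Self-Avoiding Random Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider closed random polygons in $\mathbb R^3$ whose vertices carry non-overlapping beads. The Frisch–Wasserman–Delbrück conjecture predicts that long polygons are almost always knotted. This is known on the lattice, and off the lattice for polygons without excluded volume. We prove it for off-lattice self-avoiding polygons: for every knot $K$, an $n$-gon has at least $cn$ connected summands of type $K$ with probability at least $1-e^{-cn}$. The result covers equilateral polygons with any bead diameter up to the edge length, as well as Gaussian polygons. The proof gives off-lattice versions of Kesten's pattern theorem and of Hammersley's theorem on the growth rate of polygons.

We then use the Hopf-Gaussian measure to prove the same statement for self-avoiding polygons of fixed total length in the symmetric measure.

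## 1. Introduction

A ring polymer in a good solvent is commonly modeled as a closed random polygon with a hard bead at each vertex. Two kinds of dependence make this model difficult. Closure couples all the edges weakly, while excluded volume couples any two that come close. Frisch and Wasserman [7] and Delbrück [4] conjectured in the early 1960s that a sufficiently long ring is almost certainly knotted.

Sumners and Whittington [16] and Pippenger [14] proved this for self-avoiding polygons in the cubic lattice, and Soteros, Sumners and Whittington [15] extended the result to summands of every knot type. Their main tool is Kesten's pattern theorem [11], whose proof rebuilds a walk inside a lattice cube. Off the lattice, Diao, Pippenger and Sumners [6] and Diao [5] showed that Gaussian and equilateral polygons *without* excluded volume are knotted with probability at least $1-\exp(-n^{\epsilon})$. These estimates say nothing about self-avoiding polygons, which form an exponentially small subset. For the bead model, the evidence has been numerical, from Koniaris and Muthukumar [12] to the recent simulations of very long polygons by Cantarella, Deguchi, Schumacher, Shonkwiler and Uehara [1]. We know of no earlier proof that the knotting probability in this model tends to one.

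Our main result (Theorem 7) supplies one. For every knot $K$ there is $c>0$ such that, for large $n$,
$$P(\text{a self-avoiding } n\text{-gon has at least } cn \text{ summands of type } K)\ \ge\ 1-e^{-cn}.$$
In particular, each fixed knot type is exponentially rare, and the crossing number, genus and bridge index grow at least linearly.

We handle the global constraints with two ideas that Cantarella, Grosberg, Kusner and Shonkwiler [3] used to compute expected total curvature. The first is that a closed polygon is an arm with independent edges, reweighted by the Green's function of the remaining edges. We bound that function above for three edges and below for two. This shows that closure costs only a subexponential factor, even with excluded volume (Theorem 4). The second is that scale-invariant questions about the symmetric measure of [2] can be asked in the Hopf-Gaussian measure instead. Tuning the scale of that measure to the bead size gives the result for polygons of fixed length (Theorem 11).

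Excluded volume requires other tools, since a continuum chain may be too crowded to rebuild locally. We prove the pattern theorem (Theorem 1) by adapting a generating function argument of Hammersley, presented for lattice walks in [10], which rests on the decomposition of Hammersley and Welsh [9]. We then construct patterns whose own beads keep the rest of the polygon from threading a knot. They play the role of the tight lattice trefoil of [14, 16].

## 2. Patterns in self-avoiding arms

The aim of this section is to show that any local configuration which can occur in a long self-avoiding arm occurs there with positive density.

An *arm* is a list of edge vectors $(e_1,\dots,e_n)$, with vertices $x_i=x_0+e_1+\dots+e_i$ and length $L=\sum|e_i|$. It is *self-avoiding* if $|x_i-x_j|\ge D$ for all $i\neq j$, where $D$ is the bead diameter. Fix a spherically symmetric probability measure $g$ on $\mathbb R^3$. The *weight* of a set of $n$-edge arms is its $g^{\otimes n}$-measure. The *Green's function* $G_k$ is the density of $e_1+\dots+e_k$. We always assume one of the following.

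* **(E)** $g$ is uniform on the unit sphere, and $0<D\le1$.
* **(P)** $g$ has a density that is continuous and positive on $\mathbb R^3\setminus\{0\}$, some exponential moment of $|e|$ is finite, and $G_3$ is bounded. Here $D>0$ is arbitrary, and we choose the unit of length so that $D=1/2$.

In case (E), $G_2(x)=1/(8\pi|x|)$ for $|x|<2$, and $G_3\le 1/(8\pi)$. The value $D=1$ gives the chain of tangent hard spheres. Case (P) includes Gaussian edges.

Let $c_n$ be the weight of the self-avoiding $n$-edge arms. Since $c_{m+n}\le c_mc_n$, the limit $\mu=\lim c_n^{1/n}$ exists.

*Height* means the third coordinate. Almost surely the vertices of an arm have distinct heights. A *bridge* is an arm with at least one edge whose first vertex is strictly lowest and whose last is strictly highest. Its *span* is the difference of these two heights. The *half-turn* is the rotation $(x,y,z)\mapsto(x,-y,-z)$.

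A *pattern* is a Borel set $\mathcal P$ of $q$-edge arms which is invariant under the half-turn, and in which the self-avoiding bridges have positive weight. An *occurrence* of $\mathcal P$ is a run of $q$ consecutive edges belonging to $\mathcal P$.

**Theorem 1.** *For every pattern there is $\epsilon>0$ such that, for large $n$, the self-avoiding $n$-edge arms with fewer than $\epsilon n$ edge-disjoint occurrences have weight at most $e^{-\epsilon n}\mu^n$.*

We first need a way to join bridges. Let $U$ be the set of vectors within $30^\circ$ of the upward vertical with length in $[1,2]$, and put $u=g(U)>0$.

**Lemma 2.** *Let $x$ be the highest vertex of a self-avoiding arm. If $|y-x|\ge D$ and $y-x$ is within $30^\circ$ of the upward vertical, then $y$ is at distance at least $D$ from every vertex. Consequently, if $\omega,\omega'$ are self-avoiding bridges and $e,e'\in U$, then $(\omega,e)$, $(e',\omega')$ and $(\omega,e,e',\omega')$ are self-avoiding bridges.*

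*Proof.* For any other vertex $x'$, the angle $x'xy$ is at least $60^\circ$. Hence $|y-x'|\ge\min(|y-x|,|x'-x|)\ge D$. The same holds upside down at the lowest vertex. Finally, $e$ and $e'$ together rise by at least $\sqrt3>D$, which separates $\omega$ from $\omega'$. ∎

In particular $\mu\ge u>0$. By Markov's inequality we may fix $\Lambda$ such that, for all $m$,
$$g^{\otimes m}\{L>\Lambda m\}\le(\mu/3)^m. \tag{1}$$

**Lemma 3.** *Let $\mathcal F$ be a Borel family of arms closed under the half-turn and under taking sub-arms. Let $f_n$ be the weight of its $n$-edge members, $b_n$ the weight of its $n$-edge bridges, and $\nu=\lim f_n^{1/n}$. Then, for $z>0$ with $\nu z<1$,*
$$B(z):=\sum_{n\ge1}b_nz^n\ \ge\ \tfrac12\log\frac1{1-\nu z}.$$

*Proof.* Cut an arm of $\mathcal F$ at its lowest vertex. Cut the later part at its highest vertex, then cut what remains at its lowest vertex, and continue alternately to the end. The pieces belong to $\mathcal F$. They are alternately bridges and half-turns of bridges, and their spans strictly decrease.

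Give each edge an extra factor $z$. By symmetry, the $k$-tuples of bridges with strictly decreasing spans have total weight at most $B(z)^k/k!$. The part before the lowest vertex is treated in the same way, working backwards. Thus, with $f_0=1$,
$$\sum_{n\ge0}f_nz^n\le e^{2B(z)}.$$
Submultiplicativity gives $f_n\ge\nu^n$, and the claim follows. ∎

Applying this to all self-avoiding arms shows that their bridge series has radius of convergence exactly $1/\mu$. That is,
$$\limsup_{m\to\infty}\ (\text{weight of the self-avoiding } m\text{-edge bridges})^{1/m}=\mu. \tag{2}$$

*Proof of Theorem 1.* Let $\mathcal F$ be the family of self-avoiding arms with no occurrence of $\mathcal P$. We first show that $\nu<\mu$.

A *unit* is a bridge $\omega\in\mathcal F$, followed by two edges from $U$, a self-avoiding bridge in $\mathcal P$, and two more edges from $U$. By Lemma 2, any concatenation of $j$ units is self-avoiding. The first occurrence of $\mathcal P$ in such an arm ends after the first $\omega$ does, and at most $q+2$ edges later. So the arm determines the number of edges of that $\omega$ up to $q+2$ choices. Removing the first unit and repeating, we see that each arm arises in at most $(q+2)^j$ ways.

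Let $p>0$ be the weight of the self-avoiding bridges in $\mathcal P$. For $z<1/\mu$ and every $j$,
$$\left(\frac{B(z)\,p\,u^4z^{q+4}}{q+2}\right)^{j}\le\sum_n c_nz^n<\infty .$$
Hence $B(z)\le(q+2)/(pu^4z^{q+4})$, which stays bounded as $z\uparrow1/\mu$. Lemma 3 now rules out $\nu=\mu$.

We finish with the usual block argument [13, §7.2]. Choose $m$ and $\phi$ with $f_m<\phi<\mu^m$, and divide an $n$-edge arm into $N=\lfloor n/m\rfloor$ blocks of $m$ edges and a remainder. If the arm has fewer than $\epsilon n$ edge-disjoint occurrences, then all but at most $j=\lceil\epsilon n\rceil$ blocks lie in $\mathcal F$. Such arms have weight at most $\binom Nj\phi^{N-j}$. For small $\epsilon$ and large $n$, this is at most $e^{-\epsilon n}\mu^n$. ∎

## 3. Green's functions and closed self-avoiding polygons

For $k\ge2$, let $Z_k^{a,b}$ be $G_k(b-a)$ times the law of a $k$-edge arm from $a$ conditioned to end at $b$. In symbols,
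$$Z_k^{a,b}=\delta\Big(a+\sum e_i-b\Big)\prod g(de_i).$$
These measures compose by integrating over a common endpoint with respect to Lebesgue measure.

The measure $Z_n=Z_n^{0,0}$ on closed $n$-gons is invariant under cyclic relabeling. After normalization it is the standard measure on polygons generated by $g$. As in [3, Section 2], integrating out the last edges leaves a Green's function:
$$Z_n\{(e_1,\dots,e_{n-3})\in A\}=\int_AG_3(-e_1-\dots-e_{n-3})\,dg^{\otimes(n-3)}\le\|G_3\|_\infty\,g^{\otimes(n-3)}(A). \tag{3}$$
For $n\ge7$, any two edges are missed by some run of three consecutive edges. So (3) shows that almost every polygon is embedded and has a knot type.

Let $S_n$ be the set of $n$-gons whose $n$ vertices are pairwise at distance at least $D$. The *random self-avoiding polygon* has law
$$P_n=Z_n(\,\cdot\,\cap S_n)/Z_n(S_n).$$

**Theorem 4.** *We have $Z_n(S_n)^{1/n}\to\mu$. Moreover, for every pattern there is $\epsilon>0$ such that, for large $n$, with $P_n$-probability at least $1-e^{-\epsilon n}$ the polygon contains at least $\epsilon n$ edge-disjoint occurrences.*

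The lattice version of the first statement is due to Hammersley [8]. Like him, we join an outgoing walk to a returning one. In the continuum the joins must close exactly, and this is where $G_2$ enters.

**Lemma 5.** *There is $C_0\ge10$ with the following property. Suppose $a,b$ are at horizontal distance at least $C_0$, and $k\ge C_0|a-b|$ is even. Then there is a path $\Gamma$ going straight up from $a$, across horizontally, and straight down to $b$, with both vertical sides of length at least $3$, such that the following arms have $Z_k^{a,b}$-measure at least $e^{-C_0k}$: those whose edge lengths lie in $[0.9,1.1]$, whose non-consecutive vertices are more than $1$ apart, and whose vertices all lie within $0.1$ of $\Gamma$.*

We call these arms *U-turns*. They are self-avoiding in both cases (E) and (P).

*Proof.* Put $\rho=10^{-4}$ and $r=2-2\rho$. There is $\gamma>0$ such that, whenever $\big||x-y|-r\big|\le\rho$, the measure $Z_2^{x,y}$ gives mass at least $\gamma$ to middle vertices within $0.02$ of $(x+y)/2$. In case (P) this follows from continuity and positivity. In case (E) the middle vertex is always within $\sqrt{1-|x-y|^2/4}<0.02$ of the midpoint, and $G_2(y-x)\ge1/(16\pi)$.

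Let $h$ be the horizontal distance between $a$ and $b$, and let $k_0$ be the nearest integer to $h/r$. Write $k/2-k_0=k_1+k_2$ with $0\le k_2-k_1\le1$. Give the vertical side at $a$ length $rk_1$, which determines $\Gamma$. Divide its three sides into $k_1$, $k_0$ and $k_2$ equal chords. Each chord has length $r+O(1/C_0)$, which is within $\rho/2$ of $r$ when $C_0$ is large.

Move each interior division point freely within a ball of radius $\rho/4$, and choose the middle vertex over each chord as above. Every vertex is then within $0.021$ of its division point or chord midpoint on $\Gamma$. These marked points are spaced about $1$ apart, and non-consecutive ones are at least $1.4$ apart. So the arm has the stated properties. These arms have measure at least $\gamma^{k/2}(\pi\rho^3/48)^{k/2-1}$, which is at least $e^{-C_0k}$ for large $C_0$. ∎

**Proposition 6.** *There is a constant $C$ such that the following holds. If a set of self-avoiding $m$-edge bridges has weight $\beta>0$ and lengths in $[\ell-1,\ell]$, then*
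$$\liminf_{n\to\infty}\frac1n\log Z_n\Big(S_n\cap\Big\{\Big|\frac Ln-\frac\ell m\Big|\le\frac{C\ell}{m^2}\Big\}\Big)\ \ge\ \frac{\log\beta-C\log(\ell+2)}m .$$

*Proof.* Add an edge from $U$ at each end of each bridge. The resulting *blocks* have $M=m+2$ edges and length at most $R=\ell+4$. By Lemma 2, any concatenation of blocks is a self-avoiding bridge.

By the pigeonhole principle, there is a vector $v$ such that the blocks with displacement within $1$ of $v$ have weight at least $\beta'=\beta u^2/(2R+1)^3$. Keep only these. After rotating them about the vertical axis, we may assume that the second coordinate of $v$ is zero.

Let $n$ be large, and put $N=\lfloor n/(2M+30C_0)\rfloor$. We build a polygon in four parts.

1. Starting at $0$, concatenate $N$ blocks, preceded by one more edge from $U$ if $n$ is odd. This first leg ends at a point $p$ with $|p-Nv|\le N+2$.
2. Choose $p'$ in the unit ball about $p+(0,10N,0)$, and join $p$ to $p'$ by a U-turn.
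3. Starting at $p'$, concatenate $N$ blocks with all edge vectors negated. This second leg ends at a point $p''$ within $3N$ of $(0,10N,0)$.
4. Join $p''$ to $0$ by an upside-down U-turn.

The ends of each U-turn are at distance at most $13N$ and at horizontal distance at least $7N$. The number of edges left for the U-turns is even and equals $30C_0N+O_m(1)$. We split it into two even numbers, each at least $13C_0N$, so Lemma 5 applies.

We check that the polygon is self-avoiding. The second coordinate is at most $2N$ on the first leg and at least $7N$ on the second. A vertex near a vertical side of a U-turn is therefore far from one leg. It is seen from the end of the other leg within $30^\circ$ of the vertical, so Lemma 2 applies to that leg. A vertex near a horizontal side is more than $2$ above, or more than $2$ below, both legs. Finally, each leg has span at least $\sqrt3N$, so the two U-turns are separated in height by at least $\sqrt3N-3$.

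Integrating over $p'$, these polygons have measure at least
$$u\,(\beta')^{2N}\exp\big(-30C_0^2N-O_m(1)\big).$$
Since $2N\le n/m$, this gives the required rate. Their length is $2N(\ell+O(1))+O_m(1)$. Since $\ell\ge Dm$, we get $L/n=\ell/m+O(\ell/m^2)$ for large $n$. ∎

*Proof of Theorem 4.* By (3), $Z_n(S_n)\le\|G_3\|_\infty c_{n-3}$. For the lower bound, (1) and (2) provide arbitrarily large $m$, and $\ell\le\Lambda m+1$, for which Proposition 6 applies with $\beta\ge\mu^me^{-o(m)}$. Letting $m\to\infty$ proves the first statement. For the second, apply (3) to the exceptional set of Theorem 1, divide by $Z_n(S_n)=\mu^ne^{o(n)}$, and decrease $\epsilon$. ∎

## 4. Knotting of self-avoiding polygons

We can now state our main result. Knots and polygons are oriented.

**Theorem 7.** *Assume (E) or (P). For every knot type $K$ there is $c>0$ such that, for large $n$, with $P_n$-probability at least $1-e^{-cn}$ the polygon is the connected sum of at least $cn$ copies of $K$ and some other knot.*

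Take $K$ to be the trefoil. Genus and bridge index minus one are additive under connected sum, and crossing number is at least twice the genus. So we obtain:

**Corollary 8.** *There is $c>0$ such that, for large $n$, with probability at least $1-e^{-cn}$ the genus, bridge index and crossing number are all at least $cn$. In particular, every fixed knot type, including the unknot, has probability at most $e^{-cn}$ for large $n$.*

To prove the theorem, it suffices to find $cn$ disjoint topological balls, each meeting the polygon in a single properly embedded arc of knot type $K$.

### 4.1. Equilateral Polygons

An edge may pass between beads, so a knotted sub-arm alone is not enough. We will surround the knot by a wall of beads with no room for another vertex. Call an orbit of the unit vertical translation a *string*.

**Lemma 9.** *For $0<D\le1$ there are $\tau>0$ and a union of strings $\Sigma$ such that points of different strings are at least $D+\tau$ apart, and every point of $\mathbb R^3$ is within $D-\tau$ of $\Sigma$. We may assume that the strings have distinct first coordinates and that one of them is $\{0\}\times\{0\}\times\mathbb Z$.*

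*Proof.* In the flat torus $\mathbb R^3/(4\mathbb Z\times4\mathbb Z\times\mathbb Z)$, take a largest set with pairwise distances greater than $D$, and lift it to $\mathbb R^3$. By maximality, every point is within distance $D$ of the lift.

Apply this to $x+(t,0,0)$ and let $t\downarrow0$. We find a lifted point $y$ such that either $|x-y|<D$, or $|x-y|=D$ and $x-y$ is not vertical. A slight horizontal contraction of space therefore puts every point at distance less than $D$ from the set, while different strings stay more than $D$ apart. Periodicity gives a uniform margin $\tau$. Small horizontal displacements of the strings and a translation give the last assertion, with a smaller $\tau$. ∎

**Proposition 10.** *For every $K$ there are an equilateral bridge $\omega$, a solid cylinder $X$, and a round ball $Y\subset X$ such that:*

1. *non-consecutive vertices of $\omega$ are more than $D$ apart;*
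2. *every point within distance $1$ of $\partial X$ is at distance less than $D$ from a vertex of $\omega$;*
3. *$\omega$ meets $Y$ in one embedded arc of type $K$, crossing $\partial Y$ transversally inside two edges;*
4. *the ends of $\omega$ are at distance more than $2$ from $X$, and $\operatorname{dist}(Y,\partial X)>\operatorname{diam}Y$.*

*Proof.* Take a self-avoiding path in $\mathbb Z^3$ which forms a long knot and agrees with the vertical axis outside a compact set. Double its size and subdivide into unit edges. Non-consecutive vertices are then at least $\sqrt2$ apart. Choose an integer $h$ so that the path agrees with the axis outside the ball of radius $h-1$. Let $Y$ be the ball of radius $h+\frac12$ about the origin. We choose this long knot to have type $K$ in the direction in which it will be traversed.

Put $s=h+3$, and choose $R>10s$ so large that
$$(D-\tau)\Big(1+\frac{s}{R-s-2}\Big)<D. \tag{4}$$
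Keep the strings of $\Sigma$ within distance $R+2$ of the axis, adding one more if necessary to make their number odd. Choose $\psi_0\ge1$ so that their first coordinates, multiplied by $\psi_0$, differ pairwise by at least $C_0$.

*Bending the strings.* Let $\varphi(t)$ equal $s$ for $|t|\le1$ and $0$ for $|t|\ge2$. Let $\psi(t)$ equal $1$ for $|t|\le3$ and $\psi_0$ for $|t|\ge4$. Interpolate both linearly. For a string at horizontal position $p\ne0$, put
$$p(t)=\psi(t)\big(p+\varphi(t)\,p/|p|\big),$$
and put $p(t)=0$ for the axial string. For any fixed $t$, this motion does not decrease the horizontal distance between two strings.

Let $T$ be large, and retain the points of height $|z|\le5T$. Move the point $(p,z)$ to $(p(z/T),z')$. Here the lowest point of each string keeps its height, and the other heights $z'$ are chosen to make consecutive points a unit distance apart. Each edge moves horizontally by $O(1/T)$ and so loses $O(1/T^2)$ in height. Hence $z'=z+O(1/T)$.

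For large $T$, vertices on different strings are still more than $D$ apart, and non-consecutive vertices on one string are more than $1$ apart. Near $Y$, all non-axial strings are at distance at least $s$ from the axis. We may therefore replace the axial string by our long knot.

*The wall.* Let $X$ be the cylinder of radius $R$ about the axis with $|z|\le5T/2$. Near its top and bottom the vertices have moved by only $O(1/T)$, so (2) holds there.

Near its side, let $(x,z)$ be a point with $\big||x|-R\big|\le1$. Then $x$ is the image of a point $\tilde x$ with $|\tilde x|\ge R-s-1$ under the outward radial push by $\varphi(z/T)$. Some retained point of $\Sigma$ is within $D-\tau$ of $(\tilde x,z)$. Outside radius $R-s-2$, the push has Lipschitz constant at most $1+s/(R-s-2)$. By (4), the corresponding vertex is at distance less than $D$ from $(x,z)$ once $T$ is large.

*Joining the strings.* Near their ends the strings are vertical, and their first coordinates differ by at least $C_0$. Number them by increasing first coordinate. Use Lemma 5 to join the tops of strings $1$ and $2$, the bottoms of strings $2$ and $3$, and so on.

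Each U-turn stays within $0.1$ of the slab between its two strings. It is therefore far from the other strings and the other U-turns, and it leaves its own two strings almost vertically. Thus (1) is preserved. The number of strings is odd, so one free end points down and the other points up. Extend these vertically until they are the lowest and highest vertices. The result is $\omega$. ∎

*Proof of Theorem 7 in case (E).* The four properties are stable under small changes in the edges of $\omega$. Let $\mathcal P$ be a small open neighborhood of $\omega$ together with its half-turn. This is a pattern.

Consider an occurrence in a self-avoiding polygon, with its copies of $X$ and $Y$. The rest of the polygon is a path starting outside $X$. If it met $\partial X$, one of its vertices would lie within distance $1$ of $\partial X$. By (4) in Proposition 10, this vertex is not an end of the occurrence, so by (2) its bead would overlap another bead. Hence the rest of the polygon stays outside $X$, and $Y$ meets the whole polygon in one arc of type $K$.

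For two edge-disjoint occurrences, the ball $Y$ of the first contains a point outside the cylinder $X$ of the second. By property (4), the two balls are disjoint. Theorem 4 completes the proof. ∎

### 4.2. Polygons with Edges of Variable Length

In case (P) a long edge can cross any wall. We instead let the knot move out of its way.

*Proof of Theorem 7 in case (P).* Put $w=0.55$ and $\rho=0.01$. Choose a polygonal long knot of type $K$ whose $r$ vertices have distinct heights $z_1,\dots,z_r\in w\mathbb Z$, the first lowest and the last highest. Put $z_0=z_1-w$ and $z_{r+1}=z_r+w$. Let $I$ be the segment of the vertical axis between heights $z_0$ and $z_{r+1}$, and let $B$ be a ball about its midpoint of radius $2|I|+10$.

Let $\omega$ be an arm that starts far below $B$, visits each point of $B\cap w\mathbb Z^3$ once, and ends far above $B$. We require it to visit the axis points at heights $z_0,\dots,z_{r+1}$ consecutively and in this order. Let $\mathcal P$ consist of the arms whose vertices are within $\rho$ of those of $\omega$ when the first vertices are superposed, together with their half-turns. Since $w-2\rho>D$, this is a pattern, say with $q$ edges.

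In an occurrence, call the $r$ vertices corresponding to $z_1,\dots,z_r$ *loose*, and call the $\rho$-neighborhood of its copy of $I$ its *tube*. The tube contains every edge incident to a loose vertex of that occurrence.

Since $\sqrt3w/2+\rho<D$, no vertex from outside the occurrence can lie in $B$ at distance more than $1$ from $\partial B$. It follows that tubes of edge-disjoint occurrences are more than $1$ apart. It also follows that moving loose vertices anywhere within their balls of radius $\rho$ preserves self-avoidance.

*Choosing the blocks.* By Theorem 4, except with exponentially small probability, there are at least $\epsilon n$ occurrences. We may also assume $L\le2\Lambda n$, by applying (1) and (3) to the first and to the last $n-3$ edges. There are $q$ ways to divide the edge list into consecutive blocks of $q$ edges, ignoring incomplete blocks at the ends. For one of these divisions, at least $\epsilon n/q$ blocks are occurrences.

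Fix a division. Condition on which blocks are occurrences, and on all vertices except the loose vertices of those blocks. The loose vertices of different blocks are now independent. In each block they have a density on the product of their $r$ balls, and this density is bounded below by a constant because $g$ is continuous and positive.

Call an edge *fixed* if it has no loose endpoint. An edge $e$ meets at most $|e|+1$ tubes. Put $M_0=2q(2\Lambda+1)/\epsilon$. Outside the exceptional events above, some division has at least $\epsilon n/(2q)$ tubes that each meet at most $M_0$ fixed edges. Whether a tube has this property is determined by the conditioning.

*Tying the knot.* Consider such a tube, applying the half-turn if necessary. Project the fixed edges that meet it to the horizontal plane. Comparing areas, we find $\delta=\delta(M_0)\in(0,\rho]$ and a vertical line within $\rho/2$ of the tube's axis which is at distance at least $\delta$ from all these edges.

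Shrink the long knot horizontally so that it lies within $\delta/4$ of this line. With conditional probability at least some $p=p(M_0)>0$, the loose vertices are close enough to its vertices to form an arc of the same type within $\delta/2$ of the line.

In that event, take the cylinder of radius $\delta/2$ about the line, between the heights of the first and last loose vertices. It lies in the tube and misses all fixed edges. The entering edge lies below it and the exiting edge above it. So it meets the polygon in a single arc of type $K$.

These events are conditionally independent, and the cylinders are disjoint. Chernoff's bound and a union bound over the $q$ divisions finish the proof. ∎

## 5. Knotting of polygons with the symmetric measure

Let $\sigma$ be the symmetric measure of [2] on closed $n$-gons of length $2$. It is the image of Haar measure on the Stiefel manifold $V_2(\mathbb C^n)$ under the coordinatewise Hopf map. For $0<\delta<1$, let $V_n$ be the set of these polygons whose vertices are pairwise at distance at least $2\delta/n$. Thus $\delta$ is the ratio of bead diameter to mean edge length.

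**Theorem 11.** *For every $0<\delta<1$ and every knot type $K$, the conclusions of Theorem 7 and Corollary 8 hold for the measure $\sigma(\,\cdot\mid V_n)$.*

The Hopf-Gaussian measure of scale $1/a$ is generated by the density
$$g_a(e)=\frac{a^2e^{-a|e|}}{4\pi|e|}.$$
It satisfies (P), since $G_2(x)=a^3e^{-a|x|}/(8\pi)$ is bounded. By [3, Section 3], the corresponding measure $Z_n$ on closed polygons is the product of a measure on the length and the measure $\sigma$ on the shape.

Write $w=de/|e|$. The measure
$$Z_n^\flat=(4\pi/a^2)^ne^{aL}Z_n=\delta\Big(\sum e_i\Big)\prod w(de_i)$$
does not depend on $a$ and is homogeneous of degree $2n-3$. Hence, for some constant $\kappa_n$,
$$Z_n^\flat=\kappa_nL^{2n-4}\,dL\times\sigma. \tag{5}$$

Excluded volume makes the length exponentially sensitive to $a$, so we must choose $a$ to match $\delta$.

*Proof of Theorem 11.* Keep $D=1/2$, and put $\lambda=D/\delta>D$. A shape lies in $V_n$ exactly when its dilate of length $\lambda n$ lies in $S_n$. For $t>D$, define
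$$s(t)=\limsup_{m\to\infty}\frac1m\log w^{\otimes m}\{\text{self-avoiding bridges with }L\le tm\}.$$

This function is nondecreasing, and comparison with $g_{2/t}$ shows that it is bounded above for each $t$. By Lemma 2, edges within $30^\circ$ of the vertical with lengths in $[D,t]$ always form a self-avoiding bridge. So $s$ is finite and tends to infinity with $t$.

Joining long bridges of two kinds by pairs of edges from $U$ gives
$$s\Big(\frac{t_1+t_2}2+\eta\Big)\ge\frac{s(t_1)+s(t_2)}2\qquad\text{for every }\eta>0.$$
Thus the right-continuous version of $s$ is concave. It is therefore continuous and equal to $s$. Since $s$ is nondecreasing and unbounded, there is $a>0$ with
$$s(t)-at\le s(\lambda)-a\lambda\qquad\text{for all }t>D.$$

Take $g=g_a$. Sort the bridges in (2) according to $L/m$, using finitely many short intervals and discarding the tail by (1). This gives
$$\log\mu\le\log(a^2/4\pi)+s(\lambda)-a\lambda .$$
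Let $E$ be the scale-invariant event that there are fewer than $cn$ summands of type $K$, with $c$ from Theorem 7. Theorems 4 and 7 now give
$$Z_n^\flat(S_n\cap E\cap\{L\le\lambda n+1\})\le e^{n(s(\lambda)-c)+o(n)}. \tag{6}$$

For a lower bound, fix $t\in(D,\lambda)$. For arbitrarily large $m$ there is $\ell\le tm+1$ such that the self-avoiding $m$-edge bridges with length in $[\ell-1,\ell]$ have $w^{\otimes m}$-measure at least $e^{ms(t)-o(m)}$. Their weight for $g_a$ is at least $(a^2/4\pi)^me^{-a\ell}$ times this.

Apply Proposition 6 to these bridges. The resulting polygons have $L/n=\ell/m+O(1/m)$, which is less than $\lambda$ when $m$ is large. On converting back to $Z_n^\flat$, the factors involving $a$ cancel up to $e^{O(n/m)}$. Letting $m\to\infty$ and then $t\uparrow\lambda$ gives
$$Z_n^\flat(S_n\cap\{L\le\lambda n\})\ge e^{ns(\lambda)-o(n)}. \tag{7}$$

Enlarging a polygon preserves self-avoidance. By (5), the left side of (6) is therefore at least $\sigma(V_n\cap E)\,Z_n^\flat\{\lambda n\le L\le\lambda n+1\}$. Likewise, the left side of (7) is at most $\sigma(V_n)\,Z_n^\flat\{L\le\lambda n\}$. Finally,
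$$\frac{Z_n^\flat\{\lambda n\le L\le\lambda n+1\}}{Z_n^\flat\{L\le\lambda n\}}=\Big(1+\frac1{\lambda n}\Big)^{2n-3}-1\ge\frac1\lambda .$$
Hence $\sigma(E\mid V_n)\le e^{-cn+o(n)}$. Decreasing $c$ proves the theorem. ∎

## 6. Future Directions

Our constants are very small, and they give no useful estimate of the characteristic knotting length measured in [1, 12]. We have also not proved that $\frac1n\log P_n(K)$ converges. The knot entropy conjecture predicts that it does, with a limit independent of $K$.

Our argument does not cover the model in which whole edges are hard cylinders. The first obstacle is Lemma 2. A highest vertex can be pinched between neighboring cylinders, leaving an arbitrarily small set of directions in which to continue. A way around this would be the main step toward the same theorem for cylinder models of DNA.

Finally, Theorem 7 gives only a linear lower bound on the number of summands. A law of large numbers for this count, and a comparison of the rates for different knots, seem to require a much better understanding of the local structure of a long self-avoiding polygon.
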